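\documentclass[12pt,draftcls,journal,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}

\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\Tr}{{\mathrm{Tr}}}
\newcommand{\C}{{\mathcal{C}}}

\begin{document}

\title{A $q$-ary Kasami--Lin theorem and BCH codes with designed distance $q^t+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The true minimum distance of a BCH code is known only for special designed distances. In 1972, Kasami and Lin determined it for the binary codes of length $2^m-1$ and designed distance $2^{a-1}-2^{a-1-i}-1$ in the whole range $2i\le a\le m$. The general nonbinary analogues obtained so far need $a>m/2$. Let $\Delta=q^a-k(q^{a-1}+q^{a-1-i})-1$ with $2i\le a\le m$. In this paper, the primitive narrow-sense BCH code over $\gf(q)$ with designed distance $\Delta$ is shown to have minimum distance $\Delta$ in three cases: $m$ is even and $k\le q-1$; $m$ is odd, $a>2i$ and $k\le q/2$; $q$ is even and $k=q-1$. Corresponding results hold for the length $(q^m-1)/\lambda$ and the designed distance $\Delta/\lambda$, for suitable divisors $\lambda$ of $q^2-1$. As a first consequence, we prove the conjecture of Ding, Du and Zhou on the designed distance $q^t+1$ for every $q$ when $2t\mid 3m$, and for every even $q$ when $t\mid 2m$. The conjecture remains open in general. As a second consequence, we construct minimum-weight codewords in deterministic polynomial time for all the binary parameters of Kasami and Lin. Berman, Shany and Tamo had given efficient constructions for special cases.
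\end{abstract}

\section{Introduction}\label{sec-intro}

Let $q$ be a prime power and let $n$ be a positive integer prime to $q$. A linear code of length $n$ over $\gf(q)$ is a subspace of $\gf(q)^n$, and its minimum distance $d$ is the least number of nonzero entries in a nonzero codeword. The code is {\it cyclic} if it is invariant under the cyclic shift. In that case it is an ideal of $\gf(q)[x]/(x^n-1)$, and it is determined by the $n$-th roots of unity at which all its codewords vanish.

Fix a primitive $n$-th root of unity $\beta$ and an integer $\delta$ with $2\le\delta\le n$. The {\it narrow-sense BCH code} $\C_{(q,n,\delta)}$ with {\it designed distance} $\delta$ consists of the words that vanish at $\beta,\beta^2,\ldots,\beta^{\delta-1}$. It is {\it primitive} if $n=q^m-1$. The largest designed distance that defines the same code is its {\it Bose distance} $d_B$, and the BCH bound says that $d\ge d_B\ge\delta$.

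These codes go back to Hocquenghem \cite{Hoc59} and to Bose and Ray-Chaudhuri \cite{BR60}. Deciding when the BCH bound is attained is one of the oldest problems about them; see the surveys \cite{Cha98,DL24}. Many of the known answers concern the numbers
\begin{equation}\label{eq:Delta}
\Delta=q^a-k\left(q^{a-1}+q^{a-1-i}\right)-1,\qquad i\ge 1,\quad 2i\le a\le m,\quad 1\le k\le q-1.
\end{equation}
For $q=2$, Kasami and Lin \cite{KL72}, extending work of Berlekamp \cite{Ber70}, proved that the primitive code with designed distance $\Delta$ has $d=\Delta$ throughout this range. For general $q$, the case $a=m$, $k=1$ was settled by Li \cite{Li17} when $i\ge\lfloor m/3\rfloor$ and by Zheng \cite{Z2} for all $i$. For $k=q-1$, Feng and Yang \cite{FY} treated the designed distance $\Delta/(q-1)$ when $q$ is even, and $\Delta/(q^2-1)$ when $m$ and $a$ are even and $i$ is odd. Both of their results assume $a\ge m/2+i$.

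Small values of $a$ are relevant to the following conjecture \cite[Conjecture 2]{DDZ}.

\begin{conjecture}[Ding, Du and Zhou]\label{conj}
For every prime power $q$ and all $1\le t\le m-2$, the minimum distance of $\C_{(q,q^m-1,q^t+1)}$ equals its Bose distance, which is $\lfloor (q^m-2)/(q^{m-t}-1)\rfloor+1$.
\end{conjecture}

The conjecture is known when $(m-t)\mid t$ or $2t\mid m$ \cite[Theorem 13]{DDZ}, when $t\mid m$ \cite{CCDL1,CCDL2}, and when $q=2$ and $t=m-2$ \cite{SB}. Zheng \cite{Z1} proved it for $t=2r$ with $5r\mid m$ and for $t=3r$ with $8r\mid m$. Feng and Yang \cite{FY} added $(m,t)=(8r,5r)$, and $(m,t)=(5r,3r)$ for even $q$. For $q=2$, fixed $t$ and large $m$, it also follows from Farr's theorem \cite[Ch.~9]{MS77}.

A second problem is to find the codewords whose existence Kasami and Lin proved. Berman, Shany and Tamo \cite{BST} gave $O(m^3)$ algorithms, some of them probabilistic, for $i=2$, for $i=3$ with $m$ even, and for $i=4$ with $4\mid m$. They also gave a construction for $2i\mid m$. The other pairs $(m,i)$ were not covered.

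Our objective is to extend the theorem of Kasami and Lin to all $q$ and to nonprimitive lengths, down to $a=2i$ or $a=2i+1$ (Theorems \ref{thm:even}, \ref{thm:odd} and \ref{thm:char2}). This removes the assumption $a\ge m/2+i$ from both families in \cite{FY}. It gives Conjecture \ref{conj} when $2t\mid 3m$, and for even $q$ when $t\mid 2m$ (Theorems \ref{thm:t3} and \ref{thm:t2}). We do not settle the remaining cases of the conjecture. The proofs are constructive and solve the second problem for all parameters (Theorem \ref{thm:alg}).

The works \cite{Li17,Z2,FY} start from a quadratic form on the whole field $\gf(q^m)$. We instead build a small subspace together with its form, as the root space of a skew-adjoint linearized polynomial. Adjoints of linearized polynomials, and the forms carried by such root spaces, are classical \cite{Ore33,GV92,Elk99}.

Section \ref{sec-pre} collects the tools. Section \ref{sec-even} deals with even $m$ and Section \ref{sec-odd} with odd $m$. Section \ref{sec-con} summarizes the results.

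\section{Preliminaries}\label{sec-pre}

The following notation is fixed for the rest of the paper.
\begin{itemize}
\item $K=\gf(q^m)$, $\overline{K}$ is an algebraic closure of $K$, and $\Tr$ is the trace from $K$ to $\gf(q)$.
\item $\lambda$ is a positive divisor of $q^m-1$, $n=(q^m-1)/\lambda$, and $\mu_s$ is the group of $s$-th roots of unity.
\item $\Delta$ is the integer in \eqref{eq:Delta}, and $a,i,k$ satisfy the inequalities stated there.
\item $x_j$ stands for $x^{q^j}$.
\item Dimensions are taken over $\gf(q)$. So are subspaces, unless another field is named.
\item For $V\subseteq K$, $V^\perp=\{x\in K:\Tr(xv)=0 \text{ for all } v\in V\}$.
\item The polar form of a quadratic form $R$ is $R(u+v)-R(u)-R(v)$.
\end{itemize}

We use two standard facts about a subspace $V\subseteq K$ of dimension $a\ge1$ \cite[Ch.~3]{LN}. The polynomial $\prod_{v\in V}(x-v)$ is a linear combination of $x_0,\ldots,x_a$. Every $\gf(q)$-linear map $V\to K$ is a $K$-linear combination of $x_0,\ldots,x_{a-1}$.

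If the coordinates are indexed by $\mu_n$, then $\C_{(q,n,\delta)}$ is the set of words $(y_z)_{z\in\mu_n}$ over $\gf(q)$ with
\begin{equation}\label{eq:check}
\sum_{z\in\mu_n}y_zz^j=0\qquad(1\le j\le\delta-1).
\end{equation}

\begin{lemma}\label{lem:inherit}
Suppose that $\C_{(q,n,\delta)}$ has a codeword of weight $\delta$, and let $n\mid n'\mid q^m-1$. Then $\C_{(q,n',\delta)}$ has $d=d_B=\delta$. If the entries of the codeword are $0$ and $1$, the same holds for $\C_{(q_0,n',\delta)}$ for every subfield $\gf(q_0)$ of $\gf(q)$.
\end{lemma}

\begin{proof}
Extend the codeword by zeros from $\mu_n$ to $\mu_{n'}$. It still satisfies \eqref{eq:check}, so $d\le\delta$. The BCH bound gives $d\ge d_B\ge\delta$.
\end{proof}

Let $V\subseteq K$ be a subspace of dimension $a\ge1$ and let $F\in K[x]$. We call $(V,F)$ a {\it split pair} if $F(V)\subseteq\gf(q)$, $F(0)\ne0$, and $F$ has $\deg F$ distinct roots in $V$. Its {\it weight} is $w=q^a-\deg F$. It is {\it $\lambda$-symmetric} if $\zeta v\in V$ and $F(\zeta v)=F(v)$ for all $\zeta\in\mu_\lambda$ and $v\in V$. The next lemma is a form of a known criterion; for $V=K$ and $\lambda=1$ see \cite{Z2}.

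\begin{lemma}\label{lem:pair}
Let $(V,F)$ be a $\lambda$-symmetric split pair of weight $w$, and suppose that $\delta=(w-1)/\lambda\ge2$. Then $\C_{(q,n,\delta)}$ has a codeword of weight $\delta$ whose nonzero entries lie in $F(V)$.
\end{lemma}

\begin{proof}
The derivative of $\prod_{v\in V}(x-v)$ is a nonzero constant. Lagrange interpolation on $V$ therefore gives $\sum_{v\in V}G(v)=0$ for every $G\in K[x]$ of degree at most $q^a-2$.

Put $y_z=F(v)$ if $z=v^\lambda$ with $0\ne v\in V$, and $y_z=0$ for all other $z\in\mu_n$. By symmetry this word is well defined and has weight $(w-1)/\lambda=\delta$. For $1\le j\le\delta-1$, the polynomial $x^{\lambda j}F(x)$ has degree at most $q^a-1-\lambda$. Hence
$$\lambda\sum_{z\in\mu_n}y_zz^j=\sum_{v\in V}v^{\lambda j}F(v)=0.$$
Since $\lambda$ is prime to $q$, this is \eqref{eq:check}.
\end{proof}

Let $\tau$ be the map $x\mapsto x^q$ on $\overline K$. The formal finite sums $\sum_{j\in\mathbb Z}c_j\tau^j$ with $c_j\in K$, multiplied by the rule $\tau c=c^q\tau$, form a ring without zero divisors that acts on $\overline K$. The {\it adjoint} of $A=\sum_j c_j\tau^j$ is $A^*=\sum_j\tau^{-j}c_j$. We have $A^{**}=A$, $(AB)^*=B^*A^*$, and
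$$\Tr\big(xA(y)\big)=\Tr\big(A^*(x)y\big)\qquad(x,y\in K).$$

For $e\in\{1,2\}$ with $e\mid m$ and for $0\ne b\in K$, put
$$M_b=b^{-1}(\tau^e-1).$$
This map is $\gf(q^e)$-linear. The image of $\tau^e-1$ on $K$ is the kernel of the trace to $\gf(q^e)$, which is $\gf(q^e)^\perp$. Also $M_b^*=(\tau^{-e}-1)b^{-1}$. Hence
\begin{equation}\label{eq:M}
\ker M_b=\gf(q^e),\qquad M_b(K)=\big(b\,\gf(q^e)\big)^\perp,\qquad \ker M_b^*=b\,\gf(q^e).
\end{equation}
The following substitution is the one used by Kasami and Lin \cite{KL72} for $q=2$.

\begin{lemma}\label{lem:lift}
Let $e\in\{1,2\}$ divide $m$ and let $\lambda\mid q^e-1$. Let $(V,F)$ be a $\lambda$-symmetric split pair of weight $w$, where $V\neq K$ is a $\gf(q^e)$-subspace. Then there is a $\lambda$-symmetric split pair $(V',F')$ of weight $q^ew$, where $V'$ is a $\gf(q^e)$-subspace, $\dim V'=\dim V+e$ and $F'(V')=F(V)$.
\end{lemma}

\begin{proof}
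Choose $0\ne b\in V^\perp$. Since $V^\perp$ is a $\gf(q^e)$-subspace, \eqref{eq:M} gives $V\subseteq M_b(K)$. Take $V'=M_b^{-1}(V)$ and $F'(x)=F(M_b(x))$. Every element of $V$ has $q^e$ preimages, all in $K$, and $\deg F'=q^e\deg F$. The symmetry is kept because $M_b$ commutes with multiplication by $\mu_\lambda$.
\end{proof}

We call $A\neq0$ {\it skew of order $i$} if $A^*=-A$ and $\tau^i$ is the highest power of $\tau$ in $A$. Equivalently,
\begin{equation}\label{eq:A}
A=c_0+\sum_{j=1}^{i}\left(c_j\tau^j-\tau^{-j}c_j\right),\qquad c_i\ne0,\quad 2c_0=0.
\end{equation}
Let $V_A$ be the kernel of $A$ on $\overline K$. It is the set of roots of
$$L_A(x)=(\tau^iA)(x)=c_0^{q^i}x_i+\sum_{j=1}^{i}\left(c_j^{q^i}x_{i+j}-c_j^{q^{i-j}}x_{i-j}\right).$$
This polynomial is separable of degree $q^{2i}$, so $\dim V_A=2i$. Define
$$R_A(x)=\sum_{j=1}^{i}\sum_{s=1}^{j}\left(c_jx^{1+q^j}\right)^{q^{i-s}}=\sum_{j=1}^{i}\sum_{s=1}^{j}c_j^{q^{i-s}}x_{i-s}\,x_{i-s+j}.$$

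\begin{lemma}\label{lem:R}
Let $A$ be skew of order $i\ge1$. Then the following hold.
\begin{enumerate}
\item[{\rm (1)}] $R_A(x)^q-R_A(x)=x_iL_A(x)-c_0^{q^i}x_i^2$.
\item[{\rm (2)}] Every monomial of $R_A$ is $x_ux_v$ with $u\le i-1$ and $i\le v\le2i-1$. The only one with $v=2i-1$ is $x_{i-1}x_{2i-1}$, and $\deg R_A=q^{2i-1}+q^{i-1}$.
\item[{\rm (3)}] The polar form $B$ of $R_A$ is $\gf(q)$-valued and nondegenerate on $V_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $R_A^q-R_A$ the sum over $s$ telescopes to
$$\left(c_jx^{1+q^j}\right)^{q^i}-\left(c_jx^{1+q^j}\right)^{q^{i-j}}=x_i\left(c_j^{q^i}x_{i+j}-c_j^{q^{i-j}}x_{i-j}\right).$$
Summing over $j$ gives (1). For (2), note that $i-s+j=2i-1$ forces $j=i$ and $s=1$, and that $c_i\ne0$.

By (1), $R_A^q-R_A$ equals $-c_0^{q^i}x_i^2$ on $V_A$. This function is additive because $2c_0=0$, so $B^q=B$ on $V_A\times V_A$. For $0\ne u\in V_A$, statement (2) shows that $B(u,x)$ is a polynomial in $x$ of degree exactly $q^{2i-1}$. It cannot vanish at all $q^{2i}$ elements of $V_A$. This proves (3).
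\end{proof}

In general $V_A$ is not contained in $K$. The next lemma raises the order of $A$ in such a way that $\dim(V_A\cap K)$ grows as fast as $\dim V_A$.

\begin{lemma}\label{lem:step}
Let $e\in\{1,2\}$ divide $m$. Let $A$ be skew of order $i\ge0$, and suppose that $N=V_A\cap K$ has dimension $\kappa\le m-2e$. If $e=2$, suppose also that $A$ contains only odd powers of $\tau$. Then there is $0\neq b\in K$ such that $A'=M_b^*AM_b$ is skew of order $i+e$ and
$$\dim(V_{A'}\cap K)=\kappa+2e.$$
If $A$ has constant term $0$, so does $A'$. If $e=2$, then $A'$ contains only odd powers of $\tau$.
\end{lemma}

\begin{proof}
Put $\varphi(x,y)=\Tr(xA(y))$ for $x,y\in K$. Then $\varphi(x,y)=-\varphi(y,x)$, and $\varphi(x,x)=\Tr(c_0x^2)$ by \eqref{eq:A}. We first find $\gamma\in K\setminus N$ such that $\varphi$ vanishes identically on $\gamma\,\gf(q^e)$.

\noindent{\bf Case 1:} $e=1$. If $q$ is odd, then $c_0=0$. If $q$ is even, then $\varphi(x,x)=\Tr(\sqrt{c_0}\,x)^2$. In both situations $\varphi(x,x)$ vanishes on a subspace of dimension at least $m-1>\kappa$. Take $\gamma$ in this subspace and outside $N$.

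\noindent{\bf Case 2:} $e=2$. Here $c_0=0$, so $\varphi$ is alternating. Fix $\omega\in\gf(q^2)\setminus\gf(q)$. A complement of $N$ in $K$ has dimension at least $4$. By the Chevalley--Warning theorem, it contains some $\gamma\ne0$ with $\varphi(\omega\gamma,\gamma)=0$. Since $\gamma$ and $\omega\gamma$ span $\gamma\,\gf(q^2)$, this $\gamma$ is as required.

Now put $b=A(\gamma)\ne0$ and $U=N+\gamma\,\gf(q^e)$. In both cases $A(\zeta x)=\zeta^qA(x)$ for $\zeta\in\gf(q^e)$. Hence $\dim U=\kappa+e$ and
$$U=\{x\in K:A(x)\in b\,\gf(q^e)\}.$$
By \eqref{eq:M}, $U$ is the kernel of $M_b^*A$ on $K$. For $u\in U$ and $\zeta\in\gf(q^e)$ we have $\Tr(u\zeta^qb)=\varphi(u,\zeta\gamma)=0$, by the choice of $\gamma$ and because $N$ is the radical of $\varphi$. So $U\subseteq M_b(K)$, again by \eqref{eq:M}. Therefore the kernel of $A'$ on $K$ is $M_b^{-1}(U)$, which has dimension $\kappa+2e$.

Clearly $(A')^*=-A'$. The highest powers of $\tau$ in $M_b^*$, $A$ and $M_b$ are $\tau^0$, $\tau^i$ and $\tau^e$, so $A'$ has order $i+e$. If $c_0=0$, then $A=P-P^*$ for some $P$. Thus $A'=P'-(P')^*$ with $P'=M_b^*PM_b$, and its constant term is $0$. Finally, for $e=2$ both $M_b$ and $M_b^*$ contain only even powers of $\tau$.
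\end{proof}

\begin{proposition}\label{prop:exist}
Let $i\ge1$ and $2i\le m$. Then the following hold.
\begin{enumerate}
\item[{\rm (1)}] If $m$ is even, there is a skew $A$ of order $i$ with $c_0=0$ and $V_A\subseteq K$. For odd $i$, it can be chosen with only odd powers of $\tau$.
\item[{\rm (2)}] If $m$ is odd, there is a skew $A$ of order $i+1$ with $c_0=0$ and $\dim(V_A\cap K)=2i+1$.
\item[{\rm (3)}] If $q$ is even, there is a skew $A$ of order $i$ with $V_A\subseteq K$.
\end{enumerate}
\end{proposition}

\begin{proof}
The kernel of $\tau-\tau^{-1}$ is $\gf(q^2)$. It meets $K$ in dimension $2$ if $m$ is even and in dimension $1$ if $m$ is odd. Starting from $\tau-\tau^{-1}$, apply Lemma \ref{lem:step} with $e=1$, $i-1$ times for (1) and $i$ times for (2). For the second claim of (1), apply it $(i-1)/2$ times with $e=2$.

For (3), start from $A=1$, which is skew of order $0$ because $q$ is even, and apply the lemma $i$ times with $e=1$. In each case the final dimension is at most $m$, so $\kappa\le m-2e$ holds at every step.
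\end{proof}

We shall also need the value distribution of quadratic forms \cite[Theorems 6.27, 6.30 and 6.32]{LN}.

\begin{lemma}\label{lem:count}
Let $E$ be a quadratic form over $\gf(q)$ with nondegenerate polar form.
\begin{enumerate}
\item[{\rm (1)}] If $q$ is odd and $E$ has $2i+1$ variables, there is a coset of the squares in $\gf(q)^*$ each of whose elements is taken $q^{2i}+q^i$ times by $E$.
\item[{\rm (2)}] If $q$ is even and $E$ has $2i$ variables, there is $\varepsilon=\pm1$ such that $E$ takes the value $0$ exactly $q^{2i-1}+\varepsilon(q-1)q^{i-1}$ times and every other value $q^{2i-1}-\varepsilon q^{i-1}$ times. If $\nu\in\gf(q)$ has absolute trace $1$, then $\varepsilon=-1$ for the form
\begin{equation}\label{eq:ell}
\xi_1^2+\nu\eta_1^2+\xi_1\eta_1+\xi_2\eta_2+\cdots+\xi_i\eta_i.
\end{equation}
\end{enumerate}
\end{lemma}

\section{BCH codes of length $n=\frac{q^m-1}{\lambda}$ for even $m$}\label{sec-even}

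In this section $m$ is even. We first determine the minimum distance for the designed distance $\Delta/\lambda$, and then apply the result to Conjecture \ref{conj}.

\begin{lemma}\label{lem:levels}
Let $A$ be skew of order $i\geq 1$ with $c_0=0$. Then $R_A(V_A)\subseteq\gf(q)$. For every $h\in\gf(q)^*$, the polynomial $R_A-h$ has $q^{2i-1}+q^{i-1}$ distinct roots in $V_A$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:R}(1),
$$\prod_{h\in\gf(q)}\big(R_A(x)-h\big)=x^{q^i}L_A(x).$$
This gives the first claim. For $h\ne0$ the factor $R_A-h$ is prime to $x$, so it divides $L_A$. The roots of $L_A$ are simple and lie in $V_A$, and the degree of $R_A$ is given by Lemma \ref{lem:R}(2).
\end{proof}

\begin{theorem}\label{thm:even}
Let $m$ be even, $i\geq 1$, $2i\le a\le m$ and $1\le k\le q-1$. Let $\lambda\mid\Delta$ and $\delta=\Delta/\lambda\ge2$. Suppose that one of the following holds.
\begin{enumerate}
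\item[{\rm (1)}] $\lambda\mid q-1$.
\item[{\rm (2)}] $\lambda\mid q^2-1$, $a$ is even and $i$ is odd.
\end{enumerate}
Then $\C_{(q,n,\delta)}$ has minimum distance $\delta$. If $k=q-1$, it has a codeword of weight $\delta$ with entries $0$ and $1$.
\end{theorem}

\begin{proof}
Put $e=1$ in case (1) and $e=2$ in case (2). Take $A$ from Proposition \ref{prop:exist}(1), with only odd powers of $\tau$ if $e=2$. Then $V_A$ is a $\gf(q^e)$-subspace of $K$, and
$$R_A(\zeta x)=\zeta^{q+1}R_A(x)\qquad(\zeta\in\gf(q^e)).$$
In both cases $\Delta\equiv-k(q+1)\pmod{q^e-1}$, so $\lambda\mid k(q+1)$. The subgroup $G=\{\zeta^{q+1}:\zeta\in\mu_\lambda\}$ of $\gf(q)^*$ has order $\lambda/\gcd(\lambda,q+1)$, which therefore divides $k$. Choose a union $H\subseteq\gf(q)^*$ of cosets of $G$ with $|H|=k$, and put
$$F(x)=\prod_{h\in H}\left(1-\frac{R_A(x)}{h}\right).$$
By Lemma \ref{lem:levels}, $(V_A,F)$ is a split pair of weight $q^{2i}-k(q^{2i-1}+q^{i-1})$. It is $\lambda$-symmetric because $GH=H$.

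Applying Lemma \ref{lem:lift} $(a-2i)/e$ times multiplies the weight by $q^{a-2i}$ and gives a $\lambda$-symmetric split pair of weight $\Delta+1$. Lemmas \ref{lem:pair} and \ref{lem:inherit} now give $d=\delta$. If $k=q-1$, then $F=1-R_A^{q-1}$ takes only the values $0$ and $1$ on $V_A$.
\end{proof}

\begin{remark}
For even $m$, the choice $a=m$, $k=\lambda=1$ is the family with $d=\delta$ in \cite{Z2}. The choice $k=q-1$, $\lambda=q^2-1$, together with Lemma \ref{lem:inherit}, gives the Hermitian family of \cite{FY} with $a\ge m/2+i$ weakened to $a\ge2i$. The next theorem uses $(a,i)=(6,3)$, which meets the former condition only for $m=6$.
\end{remark}

\begin{theorem}\label{thm:t3}
Let $q$ be any prime power and $m=m'r$, where $m'\ge6$ is even. For every $\lambda\mid q^{2r}-1$, the code $\C_{(q,n,q^{3r}+1)}$ has minimum distance $q^{3r}+1$. Consequently, Conjecture \ref{conj} holds whenever $2t\mid3m$.
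\end{theorem}

\begin{proof}
Put $Q=q^r$. Apply Theorem \ref{thm:even}(2) to the extension $K/\gf(Q)$ of degree $m'$, with $a=6$, $i=3$, $k=Q-1$ and the divisor $Q^2-1$. Here
$$\Delta=Q^5-Q^3+Q^2-1=(Q^2-1)(Q^3+1).$$
We obtain a codeword of length $(q^m-1)/(Q^2-1)$ and weight $Q^3+1$ with entries $0$ and $1$. Lemma \ref{lem:inherit} proves the first statement, and also shows that $d=d_B$.

Now let $2t\mid3m$ and $t\le m-2$. If $3\nmid t$, then $2t\mid m$ and \cite[Theorem 13]{DDZ} applies. If $t=3r$, then $m=m'r$ with $m'\ge4$ even. For $m'=4$ we have $(m-t)\mid t$, and \cite[Theorem 13]{DDZ} applies again. For $m'\ge6$, use the first statement with $\lambda=1$.
\end{proof}

\begin{example}
Let $\ell\ge3$ divide $q-1$ or $q+1$, and let $m=2\ell$. Take $\zeta\in\gf(q^2)$ of order $\ell$ and put $\theta=1+\zeta+\zeta^{-1}\in\gf(q)$. The polynomial $Y^3-\theta Y^2+\theta Y-1$ has the roots $1,\zeta,\zeta^{-1}$, so it divides $Y^\ell-1$. Substituting $Y=\tau^2$ shows that $A=\tau^3-\theta\tau+\theta\tau^{-1}-\tau^{-3}$ has $V_A\subseteq K$. Here $R_A=x_2x_5+x_1x_4+x_0x_3-\theta x_2x_3$. Dividing by $x_0x_3$ and putting $z=x^{q^2-1}$, we see that the roots of
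$$z^{q^3+1}+z^{q^2-q+1}-\theta z+1$$
form the support of a minimum-weight codeword of $\C_{(q,q^m-1,q^3+1)}$. For instance, this applies to $q=4$ and $m=10$, with weight $65$.
\end{example}

\section{BCH codes of length $n=\frac{q^m-1}{\lambda}$ for odd $m$}\label{sec-odd}

If $c_0=0$, then $\Tr(xA(y))$ is an alternating form on $K$, so $\dim(V_A\cap K)\equiv m\pmod2$. The construction of Section \ref{sec-even} is therefore not available for odd $m$. We replace it in two ways. For every $q$ we can work on a hyperplane of $V_A$. For even $q$ we can also allow $c_0\ne0$.

\begin{lemma}\label{lem:parabolic}
Let $m$ be odd, $i\ge1$ and $2i+1\le m$. There are a subspace $V\subseteq K$ of dimension $2i+1$, a polynomial $R\in K[x]$ and a set $H_0\subseteq\gf(q)^*$ of size $\lfloor q/2\rfloor$ with the following properties.
\begin{enumerate}
\item[{\rm (1)}] $R(0)=0$, $R(V)\subseteq\gf(q)$ and $\deg R=q^{2i}+q^i$.
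\item[{\rm (2)}] For every $h\in H_0$, the polynomial $R-h$ has $q^{2i}+q^i$ distinct roots in $V$.
\item[{\rm (3)}] If $q$ is odd, then $R$ is a quadratic form on $V$ and $H_0$ is a coset of the squares.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $A$ of order $i+1$ from Proposition \ref{prop:exist}(2) and put $V=V_A\cap K$. By Lemmas \ref{lem:levels} and \ref{lem:R}(3), $R_A$ is a $\gf(q)$-valued quadratic form on $V_A$ with nondegenerate polar form $B$.

The map $\sigma=\tau^m$ acts linearly on $V_A$, and $R_A(\sigma v)=R_A(v)^{q^m}=R_A(v)$ there. Its fixed space is the hyperplane $V$. Hence $\sigma v=v+f(v)w$, where $0\ne w\in V_A$ and $f$ is a linear form with kernel $V$. Expanding $R_A(\sigma v)=R_A(v)$ gives
$$B(v,w)=-f(v)R_A(w)$$
for all $v\in V_A\setminus V$. These vectors span $V_A$, so the identity holds on $V_A$. As $B$ is nondegenerate, $\rho=R_A(w)$ is nonzero and $V=\{v\in V_A:B(v,w)=0\}$.

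By Lemma \ref{lem:R}(2), the monomials of $R_A$ are $x_ux_v$ with $u\le i$ and $v\le2i+1$. On $V$, the function $x_{2i+1}$ is a linear combination of $x_0,\ldots,x_{2i}$. So $R_A$ agrees on $V$ with a polynomial $R_0\in K[x]$ of degree at most $q^{2i}+q^i$.

\noindent{\bf Case 1:} $q$ is odd. Since $B(w,w)=2\rho\ne0$, the form $B$ is nondegenerate on $V$. Take $R=R_0$, and let $H_0$ be the coset given by Lemma \ref{lem:count}(1).

\noindent{\bf Case 2:} $q$ is even. Now $B$ is alternating, so $V=W\oplus\gf(q)w$ with $B$ nondegenerate on $W$. The linear function $u+zw\mapsto\rho z$, where $u\in W$ and $z\in\gf(q)$, is given by a polynomial of degree at most $q^{2i}$. Adding it to $R_0$, we get a polynomial $R_1$ with
$$R_1(u+zw)=R_A(u)+\rho(z^2+z).$$
For $h\in\gf(q)$, let $s_h$ be the number of $z$ with $\rho(z^2+z)=h$. Then $s_h=0$ for half of the values $h$ and $s_h=2$ for the other half. By Lemma \ref{lem:count}(2) applied to $W$, the equation $R_1=h$ has
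$$q\left(q^{2i-1}-\varepsilon q^{i-1}\right)+s_h\varepsilon q^i=q^{2i}+\varepsilon(s_h-1)q^i$$
solutions in $V$. So $q/2$ values are taken $q^{2i}+q^i$ times, and the others are taken $q^{2i}-q^i>0$ times. Choose $v_1\in V$ at which $R_1$ takes a value of the second kind. Put $R(x)=R_1(x+v_1)-R_1(v_1)$, and let $H_0$ be the set of values that $R$ takes $q^{2i}+q^i$ times on $V$. Then $|H_0|=q/2$ and $0\notin H_0$.

In both cases $\deg R\le q^{2i}+q^i$, and (2) forces equality.
\end{proof}

\begin{theorem}\label{thm:odd}
Let $m$ be odd, $i\geq 1$, $2i+1\le a\le m$ and $1\le k\le q/2$. Let $\lambda\mid\gcd(\Delta,q-1)$, with $\lambda=1$ if $q$ is even, and let $\delta=\Delta/\lambda\ge2$. Then $\C_{(q,n,\delta)}$ has minimum distance $\delta$.
\end{theorem}

\begin{proof}
Take $V$, $R$ and $H_0$ from Lemma \ref{lem:parabolic}. Since $\Delta\equiv-2k\pmod{q-1}$, the order of $G=\{\zeta^2:\zeta\in\mu_\lambda\}$ divides $k$. The set $H_0$ is a union of cosets of $G$, so it contains such a union $H$ with $|H|=k$. With $F=\prod_{h\in H}(1-R/h)$, the pair $(V,F)$ is a $\lambda$-symmetric split pair of weight $q^{2i+1}-k(q^{2i}+q^i)$. Applying Lemma \ref{lem:lift} $a-2i-1$ times with $e=1$ raises the weight to $\Delta+1$. Lemmas \ref{lem:pair} and \ref{lem:inherit} finish the proof.
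\end{proof}

We now turn to even $q$ and $k=q-1$. As in \cite{FY}, we correct a quadratic form by the square of a linear function and then keep track of carries. The correction may spoil the degree of the form. It does not spoil the degree of the indicator function of its zeros.

\begin{lemma}\label{lem:char2}
Let $q$ be even, $i\ge1$ and $2i\le m$. There is a $(q-1)$-symmetric split pair $(V,F)$ of weight $q^{2i-1}-(q-1)q^{i-1}$ with $\dim V=2i$ and $F(V)\subseteq\{0,1\}$.
\end{lemma}

\begin{proof}
Take $A$ from Proposition \ref{prop:exist}(3), and put $V=V_A$ and $T=2i-1$. By Lemma \ref{lem:R}(3), the polar form $B$ of $R_A$ is a nondegenerate alternating form $V\times V\to\gf(q)$. Let $E$ be the form \eqref{eq:ell} in the coordinates of a symplectic basis of $V$. Then $E$ also has polar form $B$.

The map $E-R_A:V\to K$ is therefore additive and homogeneous of degree $2$ over $\gf(q)$, so its square root is $\gf(q)$-linear. Hence $E-R_A$ is a $K$-linear combination of $x_0^2,\ldots,x_T^2$. By Lemma \ref{lem:R}(2), we have $E=\Phi(x_0,\ldots,x_T)$ on $V$, where $\Phi$ is a homogeneous quadratic polynomial over $K$ of the shape
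$$\Phi=gX_T^2+cX_{i-1}X_T+\Psi(X_0,\ldots,X_{T-1}).$$

Put $D=(q-1)(q^T+q^{i-1})$. We claim that each monomial of $\Phi^{q-1}$, evaluated at $(x_0,\ldots,x_T)$, agrees on $V$ with a polynomial in $x$ of degree at most $D$. Such a monomial has total degree $2(q-1)$, and there are three cases.

\noindent{\bf Case 1:} Some $X_j$ has exponent at least $q$. If $j<T$, then $x_j^q=x_{j+1}$. If $j=T$, then $x_j^q$ agrees on $V$ with a linear combination of $x_0,\ldots,x_T$. After one such replacement, the monomial becomes a homogeneous polynomial of degree $q-1$ in $x_0,\ldots,x_T$. Its degree in $x$ is at most $(q-1)q^T$.

\noindent{\bf Case 2:} All exponents are at most $q-1$, and that of $X_T$ is at most $q-2$. The degree in $x$ is then less than $(q-1)q^T$.

\noindent{\bf Case 3:} The exponent of $X_T$ is $q-1$. Write $q=2^f$. Then
$$\Phi^{q-1}=\prod_{u=0}^{f-1}\left(g^{2^u}X_T^{2\cdot2^u}+(cX_{i-1})^{2^u}X_T^{2^u}+\Psi^{2^u}\right).$$
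The equation $\sum_{u=0}^{f-1}\epsilon_u2^u=2^f-1$ with $\epsilon_u\in\{0,1,2\}$ forces every $\epsilon_u$ to be $1$, as one sees by reducing modulo $2,4,\ldots,2^f$ in turn. So the monomial is $X_{i-1}^{q-1}X_T^{q-1}$, and its degree in $x$ is $D$.

This proves the claim. Thus $1-E^{q-1}$ agrees on $V$ with a polynomial $F\in K[x]$ of degree at most $D$. On $V$, the polynomial $F$ is the indicator function of the zeros of $E$. In particular, $F(0)=1$ and $F(\zeta v)=F(v)$ for $\zeta\in\gf(q)^*$. By Lemma \ref{lem:count}(2), the number of roots of $F$ in $V$ is
$$q^{2i}-q^{2i-1}+(q-1)q^{i-1}=D.$$
Hence $\deg F=D$, and $(V,F)$ is a split pair of the stated weight.
\end{proof}

The next theorem holds for both parities of $m$. It contains \cite[Theorem 4.1]{FY}, which is the range $a\ge m/2+i$. For $q=2$ it is the theorem of Kasami and Lin.

\begin{theorem}\label{thm:char2}
Let $q$ be even, $i\geq 1$, $2i\le a\le m$ and $\lambda\mid q-1$. Suppose that
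$$\delta=\frac{q^{a-1}-(q-1)q^{a-1-i}-1}{\lambda}\ge2.$$
Then $\C_{(q,n,\delta)}$ has minimum distance $\delta$, attained by a codeword with entries $0$ and $1$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:lift} $a-2i$ times, with $e=1$, to the pair of Lemma \ref{lem:char2}. The resulting pair has weight $\lambda\delta+1$. Now use Lemmas \ref{lem:pair} and \ref{lem:inherit}.
\end{proof}

\begin{theorem}\label{thm:t2}
Let $q$ be even and $m=m'r$, where $m'\ge4$. For every $\lambda\mid q^r-1$, the code $\C_{(q,n,q^{2r}+1)}$ has minimum distance $q^{2r}+1$. Consequently, Conjecture \ref{conj} holds for even $q$ whenever $t\mid2m$.
\end{theorem}

\begin{proof}
Put $Q=q^r$. Apply Theorem \ref{thm:char2} to the extension $K/\gf(Q)$ of degree $m'$, with $a=4$, $i=2$ and the divisor $Q-1$. Since
$$Q^3-(Q-1)Q-1=(Q-1)(Q^2+1),$$
we obtain a codeword of weight $Q^2+1$ with entries $0$ and $1$. Lemma \ref{lem:inherit} proves the first statement, and also shows that $d=d_B$.

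Now let $t\mid2m$ and $t\le m-2$. The case $t\mid m$ is \cite[Theorem 8]{CCDL2}. Otherwise $t=2r$ and $m=m'r$ with $m'\ge3$. For $m'=3$ we have $(m-t)\mid t$, and \cite[Theorem 13]{DDZ} applies. For $m'\ge4$, use the first statement with $\lambda=1$.
\end{proof}

\begin{example}
In the following cases the dimension is $n-m\lceil(\delta-1)(1-1/q)\rceil$ by \cite{Aly07}.
\begin{itemize}
\item For $q=4$ and $m=7$, Theorem \ref{thm:t2} gives BCH codes with parameters $[16383,16299,17]$ and $[5461,5377,17]$.
\item For $q=3$, $m=7$ and $(a,i,k)=(3,1,1)$, Theorem \ref{thm:odd} gives BCH codes with parameters $[2186,2123,14]$ and $[1093,1065,7]$.
\end{itemize}
\end{example}

Finally, we consider the binary construction problem. The weight can be exponential in $m$, so the support is described by a basis and one equation. The field $K$ is given by an irreducible polynomial of degree $m$ over $\gf(2)$.

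\begin{theorem}\label{thm:alg}
Let $q=2$, $i\geq 1$, $2i\le a\le m$ and $\delta=2^{a-1}-2^{a-1-i}-1\ge2$. A deterministic algorithm, running in time polynomial in $m$ uniformly in $a$ and $i$, finds linearly independent elements $u_1,v_1,\ldots,u_i,v_i,w_1,\ldots,w_{a-2i}$ of $K$ with the following property. The nonzero elements of
$$\left\{\sum_{j=1}^{i}(\xi_ju_j+\eta_jv_j)+\sum_{j=1}^{a-2i}\zeta_jw_j\ :\ \xi_j,\eta_j,\zeta_j\in\gf(2),\ \ \xi_1+\eta_1+\sum_{j=1}^{i}\xi_j\eta_j=0\right\}$$
form the support of a minimum-weight codeword of $\C_{(2,2^m-1,\delta)}$.
\end{theorem}

\begin{proof}
We follow the proof of Theorem \ref{thm:char2}. Start from $A=1$ and apply Lemma \ref{lem:step} $i$ times with $e=1$. At each step, $\gamma$ is any element of the kernel of $x\mapsto\Tr(\sqrt{c_0}\,x)$ with $A(\gamma)\ne0$, and Gaussian elimination finds one. The operator $A$ never has more than $m+1$ coefficients, so $M_b^*AM_b$ is computed in polynomial time.

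Next compute a basis of $V_A$, the Gram matrix of $B$, and a symplectic basis $u_1,v_1,\ldots,u_i,v_i$. Over $\gf(2)$, the form \eqref{eq:ell} is $\xi_1+\eta_1+\sum_j\xi_j\eta_j$.

Finally, carry out Lemma \ref{lem:lift} $a-2i$ times. At each step, find $b\ne0$ orthogonal to the current basis under the trace form, replace every basis element by a preimage under $M_b$, and append the element $1$, which spans $\ker M_b$. These are linear systems of size at most $m$. The polynomial $F$ is never computed. By Lemmas \ref{lem:char2}, \ref{lem:lift} and \ref{lem:pair}, the output has the stated property.
\end{proof}

\section{Conclusion}\label{sec-con}

Let $\Delta=q^a-k(q^{a-1}+q^{a-1-i})-1$ with $2i\le a\le m$. This paper has established the following results.
\begin{itemize}
\item The BCH bound is attained at the designed distances $\Delta/\lambda$ listed in Theorems \ref{thm:even}, \ref{thm:odd} and \ref{thm:char2}. This extends the theorem of Kasami and Lin to every $q$ and removes the assumption $a\ge m/2+i$ of \cite{FY}.
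\item The conjecture of Ding, Du and Zhou holds for every $q$ when $2t\mid3m$, and for every even $q$ when $t\mid2m$.
\item For all the binary parameters of Kasami and Lin, a minimum-weight codeword can be described in deterministic polynomial time.
\end{itemize}
Conjecture \ref{conj} is still open in general. For example, our method does not reach $(m,t)=(7,2)$ for odd $q$, or $(m,t)=(7,3)$.

\end{document}
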